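\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Ci}{Ci}

\begin{document}
\title{The Error in de Bruijn's Approximation for Rough Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi(x,y)$ count the integers up to $x$ with no prime factor $\le y$, let $u=\log x/\log y$, and let $D(x,y)$ be the error in de Bruijn's approximation to $\Phi(x,y)$. Fan deduced from the Riemann Hypothesis, which has since been proved, that $|D(x,y)|<0.449774\,x\log y/\sqrt y$ for $x\ge y\ge11$. From the same input and in the same range we obtain
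\[|D(x,y)|<\frac{\sqrt x\log x}{4\pi}+\frac{x}{\sqrt y}\min\left(\frac12,\frac{100}{\Gamma(u)}\right),\]
and we find the best constant in Fan's inequality. We also identify a secondary term. Once it is included, the error for $2\le y\le\sqrt x$ is $O(\Psi(x,y)/(\sqrt y\log^2y))$, where $\Psi$ counts smooth numbers, and this order is attained for every large $y$.
\end{abstract}

\maketitle

\section{Introduction}
For $x\ge y\ge2$, let $\Phi(x,y)$ be the number of positive integers up to $x$ whose prime factors all exceed $y$, and let $\Psi(x,y)$ be the number of those with no prime factor exceeding $y$. The letter $p$ is reserved for primes, $\gamma$ is Euler's constant, and we write
\[L:=\log y,\qquad u:=\frac{\log x}{L},\qquad Q(y):=\prod_{p\le y}\left(1-\frac1p\right),\qquad \Delta(t):=\pi(t)-\li(t).\]

Buchstab \cite{Bu} proved that $\Phi(x,y)\sim\omega(u)x/L$ for fixed $u>1$. Here $\omega(u)=0$ for $u<1$, $\omega(u)=1/u$ on $[1,2]$, and $\omega$ is extended continuously by $(u\omega(u))'=\omega(u-1)$. De Bruijn \cite{Br} introduced the finer approximation $c(y)x\mu_y(u)$, where
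\[\mu_y(u):=\int_{-\infty}^uy^{t-u}\omega(t)\,dt,\qquad c=c(y):=e^\gamma Q(y)\log y.\]
Our subject is its error
\[D(x,y):=\Phi(x,y)-c(y)x\mu_y(u).\]

Fan \cite[Theorem 1.1]{F} made de Bruijn's work numerically explicit. He showed that $|D(x,y)|<4.403611\,xL^{-3/4}\exp(-\sqrt{L/6.315})$ for $x\ge y\ge2$, and that the Riemann Hypothesis (RH) implies
\begin{equation}\label{Fan}
|D(x,y)|<0.449774\,\frac{x\log y}{\sqrt y}\qquad(x\ge y\ge11).
\end{equation}
These are the best explicit bounds that we know of, and Weingartner \cite{W} has recently carried them over to smooth numbers. They do not improve as $u$ grows. Inexplicit bounds that do improve are known. Tenenbaum \cite[Theorem III.6.10]{T} obtained $D(x,y)\ll_\epsilon\Psi(x,y)\exp(-L^{3/5-\epsilon})$ for $L\ge(\log\log x)^{5/3+\epsilon}$, with a further saving for large $u$; see also \cite[Corollary 5]{W}.

In November 2026 Alp\"oge, working with Claude, released a proof of RH formalized in Lean; see the account by Banks \cite[Theorem 1.1]{Ba}. Thus \eqref{Fan} is the bound to beat. \emph{We use RH throughout, as a black box.} A reader who prefers not to rely on that proof may read our results as conditional, on the same footing as \eqref{Fan}.

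\begin{thm}\label{T1}
For all $x\ge y\ge11$ we have
\[|D(x,y)|<\frac{\sqrt x\log x}{4\pi}+\frac{x}{\sqrt y}\min\left(\frac12,\frac{100}{\Gamma(u)}\right).\]
\end{thm}

Since $\sqrt x\log x\le xL/\sqrt y$, this is smaller than the right side of \eqref{Fan} at every point of the range. It saves a factor of order $\log y$ as soon as $x\ge y\log^2y$, and its second term gains a further factor $u^{-u(1+o(1))}$. The proof also settles the constant in \eqref{Fan}.

\begin{cor}\label{C1}
Let $C_0:=2/(\sqrt{13}\log13)=0.21626\ldots$. For all $x\ge y\ge11$ we have
\[|D(x,y)|<C_0\frac{x\log y}{\sqrt y},\]
and no smaller constant is admissible.
\end{cor}

The next theorem shows where the term $x/\sqrt y$ comes from. De Bruijn's approximation is $x\mu_y(u)+(c-1)x\mu_y(u)$. Replacing $u$ by $u-1$ in the second summand gains another factor $\log^2y$ and leaves an error of best possible order in $y$.

\begin{thm}\label{T2}
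Put $D^*(x,y):=\Phi(x,y)-x\mu_y(u)-(c(y)-1)x\mu_y(u-1)$. Uniformly for $2\le y\le\sqrt x$ we have
\[D^*(x,y)\ll\frac{\Psi(x,y)}{\sqrt y\log^2y}.\]
If $y$ is sufficiently large and $x=4y^2$, then $D^*(x,y)>0.4\,x/(\sqrt y\log^2y)$.
\end{thm}

\begin{cor}\label{C2}
We have $D(x,y)\ll\Psi(x,y)/\sqrt y$ uniformly for $y\ge3$ and $x\ge y\log^2y$. If $u>1$ is fixed, $u\ne2$ and $y\to\infty$, then
\begin{equation}\label{fixedu}
D(x,y)=\frac{x}{y\log y}\left\{\bigl(-u\omega'(u)+o(1)\bigr)\Delta(y)+O\left(\frac{\sqrt y}{\log y}\right)\right\}.
\end{equation}
In particular, when $\omega'(u)\neq0$, we have $D(x,y)=o(x/\sqrt y)$ if and only if von Koch's bound $\Delta(y)\ll\sqrt y\log y$ can be improved to $o(\sqrt y\log y)$.
\end{cor}

De Bruijn and Fan iterate Buchstab's identity. In Section \ref{S2} we instead deform the primes above $y$ into their expected density, using the exponential formalism of Beurling's generalized numbers \cite{DZ}. In Section \ref{S3} we isolate the part of $D(x,y)$ that is linear in $\Delta$. The factorization of the generating function used there is the one behind \cite[\S III.6.4]{T}. For smooth numbers, the idea of keeping the correction factor and relating it to the zeros of $\zeta$ appears in work of Gorodetsky \cite{G}. The theorems are deduced in Sections \ref{S4} and \ref{S5}.

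\section{Uniform Bounds for $D(x,y)$}\label{S2}
We first list the facts that we quote. Put $b(t):=\sqrt t\log t/(8\pi)$. Schoenfeld \cite[Corollaries 1 and 3]{S} derived from RH that
\begin{equation}\label{Sch}
|\Delta(t)|<b(t)\quad(t\ge2657),\qquad |c(t)-1|<\frac{3\log t+5}{8\pi\sqrt t}\quad(t\ge8).
\end{equation}
From Rosser and Schoenfeld \cite[Theorem 7 and its corollary, Theorems 9, 12, 16, 23]{RS} we take
\begin{gather}
\vartheta(t)<1.02t,\qquad\psi(t)<1.04t,\qquad1-\frac1{\log^2t}<c(t)<1+\frac1{2\log^2t}\qquad(t>1),\label{RS1}\\
-\li(\sqrt t)<\Delta(t)<0,\qquad c(t)<1\qquad(11\le t\le10^8).\label{RS2}
\end{gather}
In particular $0.85<c<1.01$ for $y\ge11$. By \cite[Theorem 2.3]{F} and \cite[Theorem 1]{FP},
\begin{equation}\label{FP}
0.4x/L<\Phi(x,y)<0.6x/L\qquad(7\le y\le\sqrt x).
\end{equation}

Let $\rho$ be Dickman's function and $I(z):=\int_0^1(e^{zv}-1)\,dv/v$. On $[1,\infty)$ we have $1/2\le\omega\le1$ and $|\omega'|\le\rho$. Also $\omega<0.568$ on $[2,\infty)$, and $\omega(v)\to e^{-\gamma}$ as $v\to\infty$. The Laplace transforms satisfy
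\begin{equation}\label{Lap}
\widehat\rho(z)=e^{\gamma+I(-z)}\quad(z\in\mathbb C),\qquad 1+\widehat\omega(z)=\exp\int_1^\infty e^{-zv}\frac{dv}v=\frac1{z\widehat\rho(z)}\quad(\Re z>0).
\end{equation}
For these facts see \cite[Chapters III.5 and III.6]{T} and \cite[\S1]{F}.

Fix $y$. Let $d\Pi_1$ be the measure with mass $1/k$ at each $p^k$ with $p>y$, and let $d\Pi_0$ be $dt/\log t$ on $(y,\infty)$. The function $E(t):=\int_1^t(d\Pi_1-d\Pi_0)$ vanishes for $t\le y$, and
\begin{equation}\label{E}
E(t)=\Delta(t)-\Delta(y)+r(t)\quad(t\ge y),\qquad r(t):=\sum_{\substack{p>y,\ k\ge2\\p^k\le t}}\frac1k.
\end{equation}
Put $F(x):=1+x\mu_y(u)$ for $x\ge1$. Thus $dF$ consists of a unit mass at $1$ and the density $\omega(\log t/L)/L$. The following proposition does not use RH.

\begin{prop}\label{P1}
Let $x\ge y\ge100$. If $B$ is nondecreasing and $|E|\le B$ on $[y,\infty)$, then
\[|\Phi(x,y)-F(x)-E(x)|\le\frac{1.12\,x}{L}\int_y^\infty\frac{B(t)}{t^2}\,dt.\]
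\end{prop}

\begin{proof}
Let $*$ denote multiplicative convolution of measures on $[1,\infty)$. For $0\le\theta\le1$ define the positive measures
\[d\Pi_\theta:=\theta\,d\Pi_1+(1-\theta)\,d\Pi_0,\qquad dN_\theta:=\sum_{k\ge0}\frac{(d\Pi_\theta)^{*k}}{k!},\]
and let $N_\theta(X)$ be the mass of $[1,X]$. The series is finite on bounded intervals. We have $N_1=\Phi(\cdot,y)$ by the Euler product and $N_0=F$ by \eqref{Lap}. Since $\partial_\theta\,dN_\theta=dE*dN_\theta$,
\begin{equation}\label{interp}
\Phi(x,y)-F(x)=E(x)+\int_0^1\int_{(1,x/y]}E(x/t)\,dN_\theta(t)\,d\theta.
\end{equation}

We claim that $N_\theta(X)-1\le1.12X/L$ for $X\geq1$. We may assume that $X=y^v$ with $v>1$. Multiplication by $\log t$ is a derivation for $*$, so $\log t\,dN_\theta=(\log t\,d\Pi_\theta)*dN_\theta$. Hence, by \eqref{RS1},
\[S(X):=\int_{[1,X]}\log t\,dN_\theta(t)\le1.04X\int_{[1,X/y]}\frac{dN_\theta(t)}t.\]
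The last integral equals $1$ if $v\le2$. If $v>2$, it is at most
\[\exp\int_{(y,X/y]}\frac{d\Pi_\theta(t)}t\le(v-1)\left(\frac{c(y)}{c(X/y)}\right)^\theta\le(v-1)\frac{1+L^{-2}/2}{1-L^{-2}}.\]
Thus $S(X)\le1.12X\max(1,v-1)$. For $v\le2$ the claim follows from $N_\theta(X)-1\le S(X)/L$. For $v>2$, partial summation gives
\[N_\theta(X)-1=\frac{S(X)}{\log X}+\int_y^X\frac{S(t)\,dt}{t\log^2t}\le\frac{1.12}L\left(X-\frac Xv+\int_y^X\frac{dt}{\log t}\right).\]
The last integral is at most $2X/\log X\le X/v$, which proves the claim.

Since $B(x/t)$ is nonincreasing in $t$, the claim bounds the inner integral in \eqref{interp} in absolute value by $(1.12/L)\int_0^{x/y}B(x/t)\,dt$. This is the asserted bound.
\end{proof}

The function $\li(w)-w\log w/(4\pi)$ on $(1,\infty)$ is greatest where $(\log w)(1+\log w)=4\pi$, and its maximum is less than $5.2$. So \eqref{Sch} and \eqref{RS2} give $-b(t)-5.2<\Delta(t)<b(t)$ for $t\ge11$. From now on we take
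\[B(t):=b(t)+b(y)+5.2+r(t).\]
Suppose that $y\ge100$. Then $r(t)=0$ for $t\le y^2$. For $t>y^2$, the inequalities $\pi(\sqrt t)\le\sqrt t/3$ and $\log v\le v/e$ give
\[r(t)\le\pi(\sqrt t)\log\frac{\log t}L\le0.68\,b(t).\]
For $t\ge y^2$ we also have $b(y)\le0.05\,b(t)$ and $6.2\le0.17\,b(t)$. Therefore
\begin{equation}\label{Bx}
1+B(t)\le1.9\,b(t)\qquad(t\ge y^2\ge10^4).
\end{equation}
Moreover $\int_y^\infty r(t)t^{-2}dt\le\sum_{p>y}1/(2p(p-1))<0.6/y$, so that
\begin{equation}\label{Bint}
\int_y^\infty\frac{B(t)}{t^2}\,dt\le\frac{3L+4}{8\pi\sqrt y}+\frac{5.8}y<\frac{0.28L}{\sqrt y}\qquad(y\ge100).
\end{equation}

\begin{prop}\label{P2}
For $x\ge y\ge11$ we have $|D(x,y)|<2b(x)+x/(2\sqrt y)$. If in addition $y<54$, then $|D(x,y)|<C_0xL/\sqrt y$.
\end{prop}

\begin{proof}
\emph{Case 1: $u\ge2$ and $y\ge100$.} We have $0\le\mu_y(u)\le1/L$, and $|c-1|<0.17L/\sqrt y$ by \eqref{Sch}. Proposition \ref{P1}, \eqref{Bx} and \eqref{Bint} give
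\[|D(x,y)|\le1.9\,b(x)+(1.12\cdot0.28+0.17)\frac x{\sqrt y}<2b(x)+\frac x{2\sqrt y}.\]

\emph{Case 2: $u\ge2$ and $y<100$.} The bounds for $\omega$ give $\frac12(1-1/y)\le L\mu_y(u)\le\max(L\mu_y(2),0.568)$, and
\[L\mu_y(2)=L\int_0^1\frac{y^{-v}\,dv}{2-v}\le\frac L2\int_0^1(1+v)y^{-v}\,dv<\frac12+\frac1{2L}-\frac1y<0.62.\]
As $0.85<c<1$, we get $0.38<cL\mu_y(u)<0.62$. Hence $|D(x,y)|<0.22x/L$ by \eqref{FP}. Both assertions follow, because $L/\sqrt y>0.46$ here.

\emph{Case 3: $u<2$.} Now
\begin{equation}\label{smallu}
D(x,y)=1+\Delta(x)-\Delta(y)+(1-c)(\li(x)-\li(y)).
\end{equation}
By \eqref{Sch}, the last term is at most $0.21(x-y)/\sqrt y$ in absolute value, and the result follows at once if $y>10^4$. Assume then that $y\le10^4$, so that \eqref{RS2} applies to $x$ and $y$. Put $f_1(t):=2b(t)+\sqrt t/2$ and $f_2(t):=C_0\sqrt t\log t$. The two asserted bounds are at least $f_1(x)$ and $f_2(x)$ respectively. We have
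\begin{equation}\label{lis}
\li(\sqrt t)-1<\min(f_1(t),f_2(t))\quad(t\ge11),\qquad\li(\sqrt t)+1<f_1(t)\quad(t\ge54).
\end{equation}
Indeed, these hold at the left endpoints because $\li(\sqrt{11})<2.45$ and $\li(\sqrt{54})<4.94$, and the right sides have the larger derivatives.

By \eqref{RS2} and \eqref{smallu} we have $D(x,y)>1-\li(\sqrt x)$, which gives both lower bounds. If $y\ge54$, then
\[D(x,y)<1+\li(\sqrt y)+\frac{x-y}{2\sqrt y}<2b(y)+\frac{x}{2\sqrt y}.\]

Next let $y<54$ and $x\ge24$. Evaluating $\Delta$ at $24$ and at the primes from $29$ to $103$ shows that $\Delta(x)<-2$ for $24\le x\le106$. The largest values are $\Delta(24)\approx-2.20$ and $\Delta(31)\approx-2.32$. For $x>106$ we have instead $0.29(x-y)/\sqrt y>2$. In either case
\[D(x,y)<\li(\sqrt y)-1+\frac{x-y}{2\sqrt y}.\]
Both upper bounds follow from \eqref{lis} and $C_0L>1/2$.

Finally let $x<24$. Then $f_2(x)<f_1(x)$, so it suffices to show that $D(x,y)<f_2(x)$. If $(y,x]$ contains $k$ primes, then $D(x,y)\le1+k-0.26(x-y)$, because $c/\log 24>0.26$. For $k=0$ this is at most $1<f_2(11)$. For $k=1$ we have $x\ge13$, and it is less than $2=f_2(13)$. For $k=2,3,4$ we have $x\ge17$ and $x-y>2,6,10$ respectively, so it is less than $2.5<f_2(17)$.
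\end{proof}

\section{An Explicit Linear Approximation to $D(x,y)$}\label{S3}
Let $d\nu$ be the total variation measure of $\omega$, consisting of a unit mass at $1$ and the density $|\omega'|$ on $(1,\infty)$. Put
\[J(\xi):=\int e^{\xi t}\,d\nu(t),\qquad Z(s):=\int_{[1,\infty)}t^{-s}\,dF(t)=1+\widehat\omega((s-1)L).\]
By \eqref{Lap}, $Z$ continues to $\mathbb C$ with a single pole, at $s=1$, which is simple with residue $e^{-\gamma}/L$.

\begin{lem}\label{L1}
Let $y\ge2$. For $0\le\xi\le L$ and all real $v$,
\begin{equation}\label{om}
|\omega(v)-e^{-\gamma}|\le J(\xi)e^{-v\xi},\qquad|L\mu_y(v)-e^{-\gamma}|\le J(\xi)e^{-v\xi},\qquad J(\xi)\le3e^{I(\xi)}.
\end{equation}
There is an absolute constant $a_0>0$ such that, with $\varepsilon(\xi):=\exp(-a_0e^\xi/\xi^4)$, we have for $\xi\ge1$
\begin{equation}\label{save}
J(\xi)\ll\varepsilon(\xi)e^{I(\xi)},\qquad|Z(s)|\le1.23\,\varepsilon(\xi)e^{I(\xi)}\quad(\Re s=1-\xi/L).
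\end{equation}
\end{lem}

\begin{proof}
We have $|\omega(v)-e^{-\gamma}|\le\nu([v,\infty))$. By Fubini's theorem this gives $|L\mu_y(v)-e^{-\gamma}|\le\int\min(1,y^{t-v})\,d\nu(t)$. Both right sides are at most $\int e^{\xi(t-v)}d\nu(t)$. Also $J(\xi)\le e^\xi+\widehat\rho(-\xi)\le(1+e^\gamma)e^{I(\xi)}$. This proves \eqref{om}.

For the first part of \eqref{save} we may assume that $\xi$ is large. We use the known bound $\omega'(t)\ll\rho(t)\exp(-t/\log^2(2t))$; see \cite[(3.8) and (3.13)]{BT}. The range $t\le e^\xi/(2\xi^2)$ contributes $O(\exp(e^\xi/(2\xi)))$ to $J(\xi)$, which is acceptable since $I(\xi)\ge e^\xi/\xi-2$. The remaining range contributes $O(\varepsilon(\xi)\widehat\rho(-\xi))$ if $a_0$ is small.

For the second part put $z=(s-1)L=-\xi+i\eta$. By \eqref{Lap},
\[\log|zZ(s)|+\gamma=I(\xi)+\int_0^1\frac{1-\cos\eta v}v\,dv-\int_0^1(e^{\xi v}-1)(1+\cos\eta v)\frac{dv}v.\]
The first integral increases with $|\eta|$, so it is at most $\gamma+\log|z|-\Ci(|z|)$. The cosine integral satisfies $\Ci(t)\ge\Ci(3\pi/2)>-0.2$ for $t\ge1$, and $e^{0.2}<1.23$. The second integral is
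\[\gg e^\xi\int_{1-1/(2\xi)}^1(1+\cos\eta v)\,dv\gg e^\xi/\xi^3,\]
as one sees by treating $|\eta|\le1$ and $|\eta|>1$ separately.
\end{proof}

By RH, the function $P(s):=s\int_y^\infty E(t)t^{-s-1}dt$ is holomorphic for $\Re s>1/2$. The Euler product and \eqref{Lap} give the first formula below, and comparing residues at $s=1$ gives the second:
\begin{equation}\label{fact}
\zeta(s)\prod_{p\le y}(1-p^{-s})=Z(s)e^{P(s)},\qquad\log c=P(1)=\int_y^\infty\frac{E(t)}{t^2}\,dt.
\end{equation}

\begin{lem}\label{L2}
Let $L\ge9$, $s=\sigma+i\tau$ with $\sigma\ge3/4$, and $\ell:=\log(|\tau|+y)$. Then
\[|P(s)|\le0.85\,y^{1/2-\sigma}\ell.\]
\end{lem}

\begin{proof}
Put $H:=\sqrt y>90$ and $P_1(s):=P(s)+\sum_{p\le y<p^k}p^{-ks}/k$. There are at most $H/3$ primes $p\le H$, and each contributes at most $0.83y^{-\sigma}$ to this sum. Each $p>H$ contributes at most $0.518p^{-2\sigma}$, and the sum of $n^{-2\sigma}$ over odd $n>H$ is at most $(H+1)y^{-\sigma}$. Thus
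\[|P(s)-P_1(s)|\le0.81\,y^{1/2-\sigma}.\]

Let $h:=2/H$, $w(t):=1-h^{-1}\log(t/y)$ and $K(z):=y^z(e^{hz}-1)/(hz^2)$. Selberg's explicit formula, obtained by integrating $-K(z)\zeta'(s+z)/\zeta(s+z)$ as in \cite[\S13.2]{MV}, reads
\[-P_1'(s)=\sum_{y<n\le ye^h}\frac{w(n)\Lambda(n)}{n^s}-\int_y^{ye^h}\frac{w(t)}{t^s}\,dt+\sum_\varrho K(\varrho-s),\]
where $\varrho$ runs over all zeros of $\zeta$. We have $\int_y^{ye^h}w(t)\,dt\le1.01H$ and $\sum w(n)\le1+1.01H$. Hence the first two terms and the trivial zeros together contribute at most $1.2Ly^{1/2-\sigma}$.

For a nontrivial zero put $d:=\Im\varrho-\tau$ and $q:=(d^2+1/16)^{1/2}\le|\varrho-s|$. Then
\begin{equation}\label{ker}
y^{\sigma-1/2}|K(\varrho-s)|\le\min\left(\frac1q,\frac H{q^2}\right)\le\frac2\pi\int_0^H\frac{da}{a^2+q^2}+\frac{2H}{H^2+q^2}.
\end{equation}
The second inequality is clear for $q>H$. For $q\le H$ it follows from $1/q=(2/\pi)\int_0^\infty da/(a^2+q^2)$.

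For $3/2\le a\le H$ and $z=1/2+a+i\tau$, the Hadamard product gives, with the sum over nontrivial zeros,
\[\sum_\varrho\frac a{a^2+d^2}=\Re\left(\frac{\zeta'}\zeta(z)+\frac1{z-1}+\frac12\frac{\Gamma'}\Gamma\Bigl(\frac z2+1\Bigr)\right)-\frac{\log\pi}2\le\frac a{a^2+\tau^2}+\frac12\log\frac{|\tau|+H+3}2\le\frac\ell2.\]
Here we used $|\zeta'/\zeta(z)|<0.57<\frac12\log\pi$ and $\Re(\Gamma'/\Gamma)(z/2+1)\le\log|z/2+1|$. The last step is checked separately for $|\tau|\ge2$ and $|\tau|<2$. The case $a=3/2$ also shows that
\[\sum_\varrho\frac1{a^2+q^2}\le\frac{37/16}{a^2+1/16}\sum_\varrho\frac1{9/4+d^2}\le\frac{37\,\ell}{48(a^2+1/16)}\qquad(0\le a\le3/2).\]
So the sum of \eqref{ker} over the nontrivial zeros is at most
\[\left(\frac{37}{12}+\frac1\pi\log\frac{2H}3+1\right)\ell\le\left(4+\frac L{2\pi}\right)\ell\le0.61L\ell.\]
Integrating $P_1'$ horizontally from $s$ to $+\infty$, we obtain $|P(s)|\le(0.61\ell+2.01)y^{1/2-\sigma}$. This suffices, since $\ell\ge9$.
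\end{proof}

The part of $D(x,y)$ that is linear in $E$ will be described by
\begin{equation}\label{U}
\begin{split}
U(x)&:=\frac xL\int_y^\infty\frac{E(t)}{t^2}\left\{\omega\Bigl(u-\frac{\log t}L\Bigr)-L\mu_y(u)\right\}dt,\\
\mathcal L(x)&:=1-\log c+E(x)+U(x).
\end{split}
\end{equation}
Given a parameter $\xi$, we henceforth write
\[\sigma:=1-\xi/L,\qquad\kappa:=y^{1/2-\sigma}=e^\xi/\sqrt y,\qquad G:=x^\sigma e^{I(\xi)}.\]

\begin{prop}\label{P3}
Let $L\ge9$, $u\ge2$, $1\le\xi\le L/4$ and $\lambda\ge L+1$. Then
\begin{equation}\label{Ub}
|U(X)|\le1.4\,\kappa X^\sigma J(\xi)\qquad(X\ge1).
\end{equation}
Moreover, there are numbers $x_+,x_-$ with $|\log(x_\pm/x)|\le4e^{-\lambda}$ such that
\begin{equation}\label{lin}
\pm\bigl(D(x,y)-c\,\mathcal L(x_\pm)\bigr)\le0.2\,\varepsilon(\xi)G\kappa^2\lambda^2(\lambda+2)e^{\kappa\lambda}+xe^{-\lambda}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{om}, the expression in braces in $U(X)$ is at most $2J(\xi)(X/t)^{\sigma-1}$ in absolute value. Since $|E|\le B\le3b$ on $[y,\infty)$, we have
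\[\int_y^\infty\frac{|E(t)|}{t^{1+\sigma}}\,dt\le3y^{3/4-\sigma}\int_y^\infty\frac{b(t)}{t^{7/4}}\,dt=\frac{3\kappa(4L+16)}{8\pi}\le0.7\kappa L.\]
This gives \eqref{Ub}.

Let $V(s):=P(s)-P(1)$. By \eqref{Sch} we have $|P(1)|\le0.15L/\sqrt y$, so Lemma \ref{L2} gives $|V(s)|\le\kappa\ell$ for $\Re s\ge\sigma$. Put $f(X):=D(X,y)-c\,\mathcal L(X)$ for $X\ge1$, where $\Phi(X,y)=1$ for $X<y$. By \eqref{fact} and a change of variable,
\[f(X)=\Phi(X,y)-cF(X)-c\left(\int_{[1,X]}E(X/t)\,dF(t)-P(1)F(X)\right).\]
Hence $\int_1^\infty f(X)X^{-s-1}dX=cZ(s)(e^{V(s)}-1-V(s))/s$ for $\Re s>1$. With $\delta:=4e^{-\lambda}$, Mellin inversion yields
\begin{equation}\label{Mel}
\frac1\delta\int_0^\delta f(xe^{\pm v})\,dv=\frac c{2\pi i}\int_{2-i\infty}^{2+i\infty}Z(s)\bigl(e^{V(s)}-1-V(s)\bigr)x^s\,\frac{e^{\pm\delta s}-1}{\pm\delta s^2}\,ds.
\end{equation}
The integrand is regular at $s=1$. Since $\kappa\le y^{-1/4}<0.11$, it is $O_{x,y,\delta}(|\tau|^{-3/2})$ in the strip $\sigma\le\Re s\le2$. We may therefore move the line to $\Re s=\sigma$.

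On that line $|e^V-1-V|\le\frac12\kappa^2\ell^2e^{\kappa\ell}$. The last factor in \eqref{Mel} is at most $e^\delta\min(1/|s|,T/|s|^2)$ in absolute value, where $T:=2/\delta=e^\lambda/2\ge y$. We have $\ell\le\lambda$ for $|\tau|\le T$ and $\ell\le\log2|\tau|$ otherwise. Thus
\[\int_0^\infty\ell^2e^{\kappa\ell}\min\left(\frac1{|s|},\frac T{|s|^2}\right)d\tau\le\lambda^2e^{\kappa\lambda}\left(\lambda+0.3+\frac1{1-\kappa-2/\lambda}\right)\le\lambda^2(\lambda+2)e^{\kappa\lambda}.\]
Since $1.23\,ce^\delta/(2\pi)<0.2$, it follows from \eqref{save} that \eqref{Mel} is bounded in absolute value by the first term on the right of \eqref{lin}.

Finally, $\Phi(\cdot,y)$ is nondecreasing and $0\le F'\le1/L$. So for $0\le v\le\delta$,
\[\pm\bigl(D(x,y)-D(xe^{\pm v},y)\bigr)\le cx(e^\delta-1)/L\le xe^{-\lambda}.\]
Average this over $v$, and choose $x_\pm=xe^{\pm v}$ so that $\pm\mathcal L(x_\pm)$ is at least its mean value. This gives \eqref{lin}.
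\end{proof}

\section{Deduction of Theorem \ref{T1} and Corollary \ref{C1}}\label{S4}
For $1\le u\le6$ we have $\Gamma(u)\le120$. In view of Proposition \ref{P2}, it remains to prove that
\begin{equation}\label{goal}
|D(x,y)|<2b(x)+100\,\Theta\quad(u\ge6),\qquad\text{where }\Theta:=\frac x{\Gamma(u)\sqrt y}.
\end{equation}
The power series of $I$ gives $I(\xi)\le(e^\xi-1+\xi)/2$. In the first two cases below we take $\xi=\log u$. Stirling's inequality $\Gamma(u)\le\sqrt{2\pi}\,u^{u-1/2}e^{-u+1/(12u)}$ then gives
\begin{equation}\label{G}
G\le1.55\,e^{(L-u)/2}\,\Theta.
\end{equation}
Put $L_u:=5+2u/3$.

\emph{Case 1: $L\ge L_u$.} Here $L\ge9$ and $\log u\le L/4$, so Proposition \ref{P3} applies with $\lambda=L+u^2/6$. By \eqref{Bx} we have $c\,|1-\log c+E(x_\pm)|<2b(x)$. By \eqref{Ub}, \eqref{om} and \eqref{G},
\[c\,|U(x_\pm)|\le4.3\,\kappa G\le6.7\,ue^{-u/2}\Theta<3\Theta.\]
Also $xe^{-\lambda}<\Theta$, because $\Gamma(u)\le e^{u^2/6}$ for $u\ge6$. The remaining term in \eqref{lin} is at most
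\begin{equation}\label{main}
0.31\cdot ue^{-u/2}\lambda(\lambda+2)\cdot\kappa\lambda e^{\kappa\lambda}\cdot\Theta.
\end{equation}
For fixed $u$, the coefficient of $\Theta$ decreases with $L$, since $\lambda\ge15$. We may therefore evaluate it at $L=L_u$, where
\[\kappa=ue^{-5/2-u/3},\qquad\lambda=\frac{u^2+4u+30}6,\qquad\frac{d}{du}\log\lambda\le\frac8{45}.\]
The logarithmic derivatives of $\kappa\lambda$ and of $ue^{-u/2}\lambda(\lambda+2)$ are then less than $0.023$ on $[6,7]$ and negative for $u\ge7$. At $u=6$ these two functions equal $90e^{-9/2}<1$ and $1530e^{-3}<76.2$. So they never exceed $1.03$ and $78$ respectively, and \eqref{main} is less than $70\Theta$. This proves \eqref{goal} in Case 1.

For the other cases we use Legendre's formula
\begin{equation}\label{Leg}
\Phi(x,y)-Q(y)x=\sum_{d}\mu(d)\left(\Bigl\lfloor\frac xd\Bigr\rfloor-\frac xd\right),
\end{equation}
where $d$ runs over the divisors of $\prod_{p\le y}p$ and $\mu$ is the M\"obius function. Rankin's inequality $\min(1,x/d)\le(x/d)^\sigma$ and \eqref{om} give, for $0\le\xi\le L$,
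\begin{equation}\label{Rank}
|\Phi(x,y)-Q(y)x|\le x^\sigma\prod_{p\le y}(1+p^{-\sigma}),\qquad|cx\mu_y(u)-Q(y)x|\le\frac{3.1\,G}L.
\end{equation}

\emph{Case 2: $L<L_u$ and $u\le y$.} The function $(t^{-\sigma}-t^{-1})/\log t=\int_\sigma^1t^{-a}da$ is decreasing. It equals $\xi/L$ at $t=1$, and its integral over $[1,y]$ is $I(\xi)$. Partial summation with $\vartheta(t)<1.02t$ therefore gives
\[\sum_{p\le y}(p^{-\sigma}-p^{-1})\le1.02\,(\xi/L+I(\xi)).\]
By \eqref{RS1} we also have
\[\prod_{p\le y}\left(1+\frac1p\right)\le\frac{e^\gamma L}c\prod_{p\le11}\left(1-\frac1{p^2}\right)\le\frac{1.11L^3}{L^2-1}.\]
Since $1+p^{-\sigma}\le(1+p^{-1})\exp(p^{-\sigma}-p^{-1})$, we deduce from \eqref{G} and \eqref{Rank} that
\[\frac{|D(x,y)|}\Theta\le1.55\,e^{(L-u)/2}\left(\frac{1.11L^3}{L^2-1}\,u^{1.02/L}e^{0.01(u-1+\log u)}+\frac{3.1}L\right).\]
The right side increases with $L$ for $L\ge\max(\log u,\log11)$, so we may replace $L$ by $L_u$. Both resulting summands decrease with $u$; the logarithmic derivative of the first is at most
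\[-\frac16+\frac2{3L_u}+\frac{1.02}{uL_u}+0.01\left(1+\frac1u\right)<0.\]
At $u=6$ their sum is less than $95$, and \eqref{goal} follows.

\emph{Case 3: $u>y$.} Taking $\xi=L$ in \eqref{Rank}, we find that
\[|D(x,y)|\le2^{y}+1.3\sqrt y\,e^{y/2}<y^{y/2}<\sqrt x<2b(x).\]
This completes the proof of Theorem \ref{T1}.

For $y<54$, the inequality in Corollary \ref{C1} is part of Proposition \ref{P2}. For $y\ge54$ it follows from Theorem \ref{T1}, since $1/(4\pi)+1/(2L)<0.21$. Finally, $D(13,y)\to2$ as $y\uparrow13$, so $C_0$ cannot be reduced. \qed

\begin{rmk}
Theorem \ref{T1} needs some lower bound on $y$. As $y\uparrow7$ we have $D(7,y)\to2$, while its right side tends to $1.73\ldots$. For $2\le y<11$, however, \eqref{Rank} with $\xi=L$ shows that $D(x,y)$ is bounded.
\end{rmk}

\section{Deduction of Theorem \ref{T2} and Corollary \ref{C2}}\label{S5}
Along with Theorem \ref{T2} we shall prove that
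\begin{equation}\label{diff}
x\bigl(\mu_y(u)-\mu_y(u-1)\bigr)\ll\Psi(x,y)/L\qquad(u\ge2).
\end{equation}
For bounded $y$, both $D^*(x,y)$ and the left side of \eqref{diff} are $O(1)$, by \eqref{om} and \eqref{Rank} with $\xi=L$. So let $y$ be large, and abbreviate $\Psi(x,y)$ to $\Psi$.

We need the size of $A(t):=\int_t^\infty\Delta(w)w^{-2}dw$. The computation is classical; compare Nicolas \cite{N}. By RH and \cite[Theorems 13.1 and 13.2]{MV},
\[\Delta(t)=\frac{\psi(t)-t-\sqrt t}{\log t}+O\left(\frac{\sqrt t}{\log^2t}\right).\]
The explicit formula gives $\int_t^\infty(\psi(w)-w)w^{-2}dw=-\sum_\varrho t^{\varrho-1}|\varrho|^{-2}+O(1/t)$, summed over the nontrivial zeros. Since $\sum_\varrho|\varrho|^{-2}=2+\gamma-\log4\pi<0.047$, partial integration yields
\begin{equation}\label{A}
-2.05<A(t)\sqrt t\log t<-1.95\qquad\text{for all large }t.
\end{equation}

\emph{Case 1: $2\le u\le y^{1/5}$.} Let $\xi>1$ solve $e^\xi=1+u\xi$. Then $e^\xi\asymp u\log u$, so $\xi\le L/4$. We have $G\asymp x\rho(u)\sqrt u$ by \cite[Theorem III.5.13]{T}. Hildebrand \cite{H} showed that RH implies $\Psi\asymp x\rho(u)$ for $y\ge(\log x)^3$, which covers the present range. Therefore, by \eqref{save},
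\begin{equation}\label{abs}
x^\sigma J(\xi)\ll\varepsilon(\xi)G\ll\Psi/u^{10}.
\end{equation}
By \eqref{om}, the left side of \eqref{diff} is $O(e^\xi x^\sigma J(\xi)/L)$, so \eqref{diff} holds.

Apply Proposition \ref{P3} with $\lambda=2L+u\xi$. Then $\kappa\lambda\ll1$, $\kappa^2\lambda^3\ll u^{10}L^3/y$ and $xe^{-\lambda}\le G/y^2$. So the right side of \eqref{lin} is $O(\Psi L^3/y)$. Next, $\rho(u)\gg u^{-2u}$ and $y\ge u^5$ give
\[1-\log c+E(x_\pm)\ll\sqrt x\log x\ll\frac{\Psi L}y\,u^{2u+1}y^{1-u/2}\le\frac{\Psi L}y\,u^{6-u/2}\ll\frac{\Psi L}y.\]
Since $E(t)\ll t$, $\omega$ has bounded variation and $\mu_y'$ is bounded, we have $U(x_\pm)-U(x)\ll xe^{-\lambda}$. Also $(c-1)U(x)\ll\Psi L/y$ by \eqref{Sch}, \eqref{Ub} and \eqref{abs}. Altogether,
\begin{equation}\label{DU}
D(x,y)=U(x)+O(\Psi L^3/y).
\end{equation}

Put $g(t):=\omega(u-\log t/L)-L\mu_y(u-1)$. By \eqref{fact},
\[U(x)=x\bigl(\mu_y(u-1)-\mu_y(u)\bigr)\log c+\frac xL\int_y^\infty\frac{E(t)g(t)}{t^2}\,dt.\]
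We insert \eqref{E}. The definition of $\mu_y$ gives $\int_y^\infty g(t)t^{-2}dt=0$, so the term $-\Delta(y)$ contributes nothing. This cancellation is the reason for the shift from $u$ to $u-1$. By \eqref{om} we have $|g(t)|\le2J(\xi)(x/t)^{\sigma-1}$ for $t\ge y$. So the term $r(t)$ contributes
\[\ll\frac{x^\sigma J(\xi)}L\int_{y^2}^\infty\frac{b(t)}{t^{1+\sigma}}\,dt\ll\kappa^2x^\sigma J(\xi)\ll\frac\Psi y.\]
Using $\log c=c-1+O(L^2/y)$, \eqref{diff} and \eqref{DU}, we arrive at
\begin{equation}\label{Dstar}
D^*(x,y)=\frac xL\int_y^\infty\frac{\Delta(t)g(t)}{t^2}\,dt+O\left(\frac{\Psi L^3}y\right).
\end{equation}
Integrate by parts, and use \eqref{A} and $\xi\le L/2$. The integral in \eqref{Dstar} is then
\[\ll\frac{|g(y)|}{L\sqrt y}+\frac1L\int_{[1,u-1]}y^{-(u-v)/2}\,d\nu(v)\ll\frac{J(\xi)e^{-(u-1)\xi}}{L\sqrt y}.\]
With \eqref{abs}, this gives $D^*(x,y)\ll\Psi/(L^2\sqrt y)$.

Now let $x=4y^2$. Up to a function whose supremum and total variation are $O(1/L)$, $g$ equals $1/4$ on $[y,4y]$ and $-3/4$ on $(4y,\infty)$. By \eqref{A}, the integral in \eqref{Dstar} is therefore
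\[\frac{A(y)}4-A(4y)+O\left(\frac1{L^2\sqrt y}\right)\ge\frac{-2.05/4+1.95/2+o(1)}{L\sqrt y}.\]
The numerator tends to $0.4625$, which proves the last assertion of Theorem \ref{T2}.

\emph{Case 2: $u>y^{1/5}$.} Let $\alpha>0$ solve $\sum_{p\le y}\log p/(p^\alpha-1)=\log x$. The sum is $O(y^{1/10})$ when $\alpha=0.9$, so $\alpha<0.9$. Put $Y:=x^\alpha\prod_{p\le y}(1-p^{-\alpha})^{-1}$. Hildebrand and Tenenbaum \cite[Theorem 1]{HT} showed that
\[\Psi\asymp Y\Bigl(\sum_{p\le y}\frac{(\alpha\log p)^2p^\alpha}{(p^\alpha-1)^2}\Bigr)^{-1/2}.\]
Each summand is at most $1$, so $Y\ll\Psi\sqrt y$. Since $Q(y)=ce^{-\gamma}/L$, both the theorem and \eqref{diff} will follow from
\begin{equation}\label{two}
x\mu_y(u-j)-\frac{e^{-\gamma}x}L\ll\frac Y{y^2}\quad(j=0,1),\qquad\Phi(x,y)-Q(y)x\ll\frac Y{y^2}.
\end{equation}

Take $\xi=(1-\alpha)L\in(L/10,L)$. The Prime Number Theorem gives
\[I(\xi)=\int_1^y\frac{t^{-\alpha}-t^{-1}}{\log t}\,dt\le\sum_{p\le y}p^{-\alpha}+O(e^\xi/L^5).\]
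Hence $x^\alpha J(\xi)\ll Y\varepsilon(\xi)^{1/2}\ll Y/y^3$ by \eqref{save}. The first part of \eqref{two} now follows from \eqref{om}.

If $\alpha\le1/3$, the second part follows from \eqref{Rank}, because
\[x^\alpha\prod_{p\le y}(1+p^{-\alpha})=Y\prod_{p\le y}(1-p^{-2\alpha})\le Y\exp(-\pi(y)y^{-2/3}).\]
Suppose that $\alpha>1/3$. Let $M(X)$ be the sum of $\mu(d)$ over the $d\le X$ with no prime factor exceeding $y$. Tenenbaum \cite{T2} (see also \cite[Corollary 1.4]{BT}) proved that, for an absolute $a_1>0$,
\[M(y^v)\ll\Psi(y^v,y)\bigl\{\exp(-a_1v/\log^2(2v))+\exp(-L^{5/4})\bigr\}\qquad(v\ge1).\]
Let $n:=\lceil y^6\rceil$. Together with Rankin's bound $\Psi(x/t,y)\le Yt^{-\alpha}$, this gives $M(x/t)\ll Yt^{-\alpha}y^{-8}$ for $0<t\le n$. The terms of \eqref{Leg} with $d>x/n$ add up to
\[\sum_{m\le n}M(x/m)-\int_0^nM(x/t)\,dt\ll nYy^{-8}\ll Y/y^2.\]
The other terms contribute at most $\Psi(x/n,y)\le Yn^{-1/3}\le Y/y^2$. This proves \eqref{two} and completes the proof of Theorem \ref{T2}.

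We turn to Corollary \ref{C2}. For $u\ge2$, Theorem \ref{T2} says that
\begin{equation}\label{last}
D(x,y)=(1-c)x\bigl(\mu_y(u)-\mu_y(u-1)\bigr)+O\left(\frac\Psi{L^2\sqrt y}\right).
\end{equation}
This is $O(\Psi/\sqrt y)$ by \eqref{Sch} and \eqref{diff}. For $yL^2\le x<y^2$ we have $\Psi\asymp x$, and the same bound follows from \eqref{smallu} and \eqref{Sch}. These two formulas also show that \eqref{last} holds for fixed $u\in(1,2)$. By \eqref{fact}, \eqref{E} and \eqref{A},
\[1-c=\frac{\Delta(y)}y-A(y)+O\left(\frac{L^2}y\right)=\frac{\Delta(y)}y+O\left(\frac1{L\sqrt y}\right).\]
For fixed $u>1$ with $u\ne2$, we have $L(\mu_y(u)-\mu_y(u-1))\to\omega(u)-\omega(u-1)=-u\omega'(u)$. This gives \eqref{fixedu}, and the stated equivalence follows. \qed

\begin{rmk}
The first term in Theorem \ref{T1} is tied to von Koch's bound in the same way. By \eqref{smallu}, $D(2y,y)=\Delta(2y)-\Delta(y)+O(\sqrt y)$. Summing dyadically, we see that $D(2y,y)=o(\sqrt y\log y)$ is also equivalent to $\Delta(y)=o(\sqrt y\log y)$. We do not decide whether this holds. In the other direction, \eqref{fixedu} and Littlewood's theorem \cite[Theorem 15.11]{MV} give
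\[D(x,y)=\Omega_\pm\left(\frac{x\log\log\log y}{\sqrt y\log^2y}\right)\]
for each fixed $u>1$ with $u\ne2$ and $\omega'(u)\ne0$. So de Bruijn's approximation itself does not have the accuracy of Theorem \ref{T2}.
\end{rmk}

\end{document}
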